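\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Parabolic Anderson Model with rough initial condition:\\
a short proof by whitening the noise in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Balan and Chen proved that, under Dalang's condition, the Parabolic
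Anderson Model with space-time homogeneous Gaussian noise and measure-valued
initial data has a unique Skorohod solution. They also bounded its moments and
showed that it is continuous in $L^p(\Omega)$. We give a short proof of this
theorem which uses no multiple Wiener integrals. On a bounded time interval,
the noise becomes white in time when a suitable independent Gaussian noise is
added to it. Averaging the resulting It\^o solution over the added noise gives
the Skorohod solution, and the estimates pass through this average by Jensen's
inequality. The same argument yields the moment bound for Riesz kernels and
the H\"older continuity of the solution.
\end{abstract}

\noindent {\em MSC 2020:} Primary 60H15; Secondary 60H07, 60H05.

\vspace{1mm}

\noindent {\em Keywords:} Parabolic Anderson Model, rough initial conditions,
Skorohod integral, Gaussian coupling.

\section{Introduction}

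This note concerns the equation
\begin{equation}
\label{E:heat}
\frac{\partial u}{\partial t}=\frac12\Delta u+\lambda u\dot W
\quad\text{on }(0,\infty)\times\R^d,\qquad u(0,\cdot)=u_0,
\end{equation}
understood in the Skorohod sense. Here $\lambda\in\R$, and $\dot W$ is a
centered Gaussian noise with covariance $\gamma(t-s)f(x-y)$, described in
Section \ref{S:Back}. We always suppose that $u_0$ is a signed Borel measure
with
\begin{equation}
\label{E:Init}
\int_{\R^d}e^{-a|x|^2}|u_0|(\ud x)<\infty\quad\text{for all }a>0,
\end{equation}
and that the spectral measure $\mu$ of $f$ satisfies Dalang's condition
\cite{Dalang}:
\begin{equation}
\label{E:Dalang}
\Upsilon(\beta):=(2\pi)^{-d}\int_{\R^d}\frac{\mu(\ud\xi)}{\beta+|\xi|^2}<\infty
\quad\text{for all }\beta>0.
\end{equation}

When the noise is white in time, equations with such initial data were solved
by It\^o calculus in \cite{CD,CK,CH}. When it is correlated in time, the
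martingale structure is lost, and the usual substitute is the Wiener chaos
expansion \cite{HN,HHNT}. This is the method of Balan and Chen \cite{BC}. They
compute the Fourier transform of the $n$-th kernel, estimate its norm, apply
hypercontractivity, and then study separately the increments of each chaos to
the right in time, to the left in time, and in space. Huang, L\^e and Nualart
\cite{HLN} obtained existence and uniqueness at about the same time, by
expressing the kernels through Brownian bridges. The continuity argument was
simplified in \cite{BQS} for constant initial data, again chaos by chaos.

Our aim is to show that the martingale structure can be restored. Fix $T>0$ and
let $\Gamma_T=\int_{-T}^T\gamma(s)\ud s$. On $[0,T]$, the covariance $\gamma$
is dominated by $\Gamma_T\delta_0$ as a quadratic form. Hence there is an
independent Gaussian noise $W'$ such that $M=W+W'$ is white in time. If $U$ is
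the It\^o solution of \eqref{E:heat} driven by $M$, we will see that
\begin{equation}
\label{E:rep}
u(t,x)=\E\big[U(t,x)\,\big|\,W\big],\qquad 0<t\le T,\ x\in\R^d.
\end{equation}
The proof of \eqref{E:rep} is one Gaussian integration by parts. By Jensen's
inequality, every $L^p$ bound for $U$ or for its increments then holds for $u$.
We construct and estimate $U$ from scratch, and all that is needed for this,
continuity included, comes from one inequality for the heat kernel
(Lemma \ref{L:heat}).

Several ingredients are borrowed. The domination of covariances is the estimate
used on the chaos kernels in \cite{HHNT,BC}; see also \cite{BNQZ}. Adding an
independent Gaussian field and then conditioning is a classical way to obtain
convexity inequalities such as Kahane's \cite{Kahane}, and it is a form of
second quantization \cite[Chapter 4]{Janson}. Conditional expectations of
Skorohod integrals, given finitely many coordinates of the noise, are used in
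\cite{QRV} to solve a planar heat equation. Lemma \ref{L:heat}, inequality
\eqref{E:fold} and the moment induction for $U$ are essentially due to Chen and
Kim \cite{CK} and Chen and Huang \cite{CH}, building on \cite{CD}; we prove
them again here. We have not found the representation \eqref{E:rep} in the
literature.

To state the results, let $G(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$ and
\[
J_0(t,x)=\int_{\R^d}G(t,x-y)u_0(\ud y),\qquad
J_+(t,x)=\int_{\R^d}G(t,x-y)|u_0|(\ud y).
\]
As in \cite{BC}, we set $k(t)=\int_{\R^d}f(y)G(t,y)\ud y$ and
\[
h_0=1,\qquad h_{n+1}(t)=\int_0^tk(t-s)h_n(s)\ud s,\qquad
\widetilde H(t;\theta)=\sum_{n\ge0}\sqrt{\theta^nh_n(t)}.
\]
We write $\|\cdot\|_p$ for the $L^p(\Omega)$-norm and
$K_a=[1/a,a]\times[-a,a]^d$. The next three statements correspond to Theorems
1.1--1.3 of \cite{BC}, the first being the main one.

\begin{theorem}
\label{T:main}
Assume \eqref{E:Init} and \eqref{E:Dalang}, and let $p\ge2$.

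\noindent (a) Equation \eqref{E:heat} has a unique solution $u$. It is
$L^p(\Omega)$-continuous on $(0,\infty)\times\R^d$, and
\begin{equation}
\label{E:moment}
\|u(t,x)\|_p\le J_+(t,x)\,\widetilde H\big(t;2\lambda^2(p-1)\Gamma_t\big)<\infty.
\end{equation}
In particular, $\sup_{K_a}\E|u(t,x)|^p<\infty$ for every $a>1$.

\noindent (b) Suppose also that $\Gamma_\infty=\int_\R\gamma(s)\ud s<\infty$
and that
\begin{equation}
\label{E:expo}
\int_{\R^d}e^{-\eps|x|}|u_0|(\ud x)<\infty\quad\text{for all }\eps>0.
\end{equation}
Then
\[
L_p:=\sup_{x\in\R^d}\limsup_{t\to\infty}\frac1t\log\|u(t,x)\|_p\le
\frac12\inf\big\{\beta>0:\ 4\lambda^2(p-1)\Gamma_\infty\Upsilon(2\beta)<1\big\}.
\]

\noindent (c) In the setting of (b), suppose that
$\Upsilon(0):=\lim_{\beta\downarrow0}\Upsilon(\beta)<\infty$. Then $d\ge3$, and
$L_p\le0$ whenever
$|\lambda|<\lambda_c:=[4(p-1)\Gamma_\infty\Upsilon(0)]^{-1/2}$. For these
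$\lambda$ we have $L_p=0$, provided that
\begin{equation}
\label{E:nondeg}
\sup_{x\in\R^d}\limsup_{t\to\infty}\frac1t\log|J_0(t,x)|=0.
\end{equation}
Condition \eqref{E:nondeg} holds if $u_0$ is non-negative and not zero.
\end{theorem}

\begin{theorem}
\label{T:Riesz}
Let $\mu(\ud\xi)=|\xi|^{\alpha-d}\ud\xi$ with $0<\alpha<d\wedge2$. There is a
constant $C=C(\alpha,d)$ such that, for all $p\ge2$, $t>0$ and $x\in\R^d$,
\[
\E|u(t,x)|^p\le2^pJ_+^p(t,x)
\exp\Big(Cp^{(4-\alpha)/(2-\alpha)}|\lambda|^{4/(2-\alpha)}
\Gamma_t^{2/(2-\alpha)}t\Big).
\]
\end{theorem}

\begin{theorem}
\label{T:Holder}
Suppose that $\int_{\R^d}(1+|\xi|^2)^{-\beta}\mu(\ud\xi)<\infty$ for some
$\beta\in(0,1)$. For each $p\ge2$ and $a>1$ there is a constant $C$ such that,
on $K_a$,
\[
\|u(t,x)-u(t',x')\|_p\le C\big(|t-t'|^{(1-\beta)/2}+|x-x'|^{1-\beta}\big).
\]
Hence $u$ has a modification which is H\"older continuous on $K_a$, of any
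order less than $(1-\beta)/2$ in time and any order less than $1-\beta$ in
space.
\end{theorem}

\begin{remark}
(a) The bound in Theorem \ref{T:main}.(b) is half of the one in \cite{BC}.

(b) In \cite{BC}, part (c) is stated as $L_p=0$ for all $|\lambda|<\lambda_c$,
without \eqref{E:nondeg}, but the proof given there shows only that $L_p\le0$.
The condition cannot be omitted, since it is exactly the assertion $L_p=0$ for
$\lambda=0$. It fails for $u_0=0$, and also for $u_0(\ud x)=\cos(x_1)\ud x$,
where $J_0(t,x)=e^{-t/2}\cos x_1$. So Theorem \ref{T:main}.(c) gives the
statement of \cite{BC} for every initial measure for which that statement is
true, and the inequality $L_p\le0$ for the others.
\end{remark}

Section \ref{S:Back} contains the definitions and the standard facts that we
use. Theorem \ref{T:main} is proved in Section \ref{S:Exist}, and Theorems
\ref{T:Riesz} and \ref{T:Holder} in Sections \ref{S:Riesz} and \ref{S:Holder}.
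We abbreviate $z=(t,x)$ and $z'=(t',x')$, and we put
\[
G_z(s,y)=G(t-s,x-y)1_{\{0<s<t\}}.
\]
The constant $C$ may change from line to line.

\section{Background}
\label{S:Back}

The assumptions on the noise are those of \cite{BC}. The kernels
$\gamma:\R\to[0,\infty]$ and $f:\R^d\to[0,\infty]$ are continuous, symmetric,
locally integrable, non-negative definite, and infinite exactly at the origin.
The tempered measure $\mu$ is determined by
$\int fg\,\ud y=(2\pi)^{-d}\int\widehat g\,\ud\mu$ for Schwartz functions $g$,
where $\widehat g(\xi)=\int e^{-i\xi\cdot y}g(y)\ud y$. Thus
\begin{equation}
\label{E:k}
k(t)=(2\pi)^{-d}\int_{\R^d}e^{-t|\xi|^2/2}\mu(\ud\xi),\qquad
\int_0^\infty e^{-\beta t}k(t)\ud t=2\Upsilon(2\beta).
\end{equation}
In particular, $k$ is non-increasing, and it is integrable on bounded intervals
by \eqref{E:Dalang}.

Let $\cH_0$ and $\cH$ be the completions of $C_c^\infty(\R^d)$ and
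$C_c^\infty(\R\times\R^d)$ for the inner products
\[
\langle g,g'\rangle_0=\iint g(y)g'(y')f(y-y')\ud y\,\ud y',\qquad
\langle\varphi,\psi\rangle_\cH=\iint\gamma(s-r)
\langle\varphi(s),\psi(r)\rangle_0\,\ud s\,\ud r.
\]
By truncation, mollification and dominated convergence, these spaces contain
the measurable functions for which the integral defining the norm converges
absolutely, and the same formulas apply to them. For a measurable function
$\varphi(s,y)$, let
\[
Q_s(\varphi)=\iint|\varphi(s,y)|\,|\varphi(s,y')|\,f(y-y')\ud y\,\ud y'.
\]
Then $Q_s$ is monotone in $|\varphi|$, and
$Q_s(\varphi+\psi)\le2Q_s(\varphi)+2Q_s(\psi)$. If $v$ is a measurable random
field and $\|v\|_p$ is the function $(s,y)\mapsto\|v(s,y)\|_p$, the
inequalities of Minkowski and Cauchy--Schwarz give
\begin{equation}
\label{E:Mink}
\|Q_s(v)\|_{p/2}\le Q_s(\|v\|_p),\qquad p\ge2.
\end{equation}

The noise $W$ is an isonormal Gaussian process over $\cH$, on a space
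$(\Omega,\cF,\mathbb P)$ with $\cF$ generated by $W$. Let $\cF_t$ be generated
by the $W(\varphi)$ with $\varphi$ a test function supported in
$[0,t]\times\R^d$. All $\sigma$-fields are completed. If
$F=\Phi(W(\varphi_1),\dots,W(\varphi_m))$, where $\Phi$ is smooth and it and
its derivatives grow at most polynomially, then
$DF=\sum_i\partial_i\Phi\,\varphi_i$. An element $v\in L^2(\Omega;\cH)$ belongs
to $\mathrm{Dom}\,\delta$, with Skorohod integral $\delta(v)\in L^2(\Omega)$,
when
\begin{equation}
\label{E:dual}
\E[F\delta(v)]=\E\langle DF,v\rangle_\cH\quad\text{for all such }F.
\end{equation}
Also, the powers $W(\varphi)^n$, with $n\ge0$ and $\varphi\in\cH$, span a dense
subspace of $L^2(\Omega)$. See \cite[Chapter 1]{Nualart} for these facts.

\begin{definition}
A measurable random field $u$ is a {\bf solution} of \eqref{E:heat} if, for
every $z=(t,x)$ with $t>0$, the variable $u(z)$ is square integrable and
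$\cF_t$-measurable, $G_zu\in\mathrm{Dom}\,\delta$, and
\begin{equation}
\label{E:mild}
u(z)=J_0(z)+\lambda\,\delta(G_zu)\quad\text{a.s.}
\end{equation}
Solutions on $(0,T]$ are defined in the same way. Uniqueness is understood up
to modification.
\end{definition}

As usual, when a field $v$ is regarded as an element of $L^2(\Omega;\cH)$, it
is understood that $\E[Fv]\in\cH$ is given by the function
$(s,y)\mapsto\E[Fv(s,y)]$, for $F\in L^2(\Omega)$. The same convention
underlies the chaos expansion of the integrand in \cite{HN,BC}. For the fields
constructed below, it follows from Fubini's theorem.

We next recall the It\^o integral; see \cite[Chapters 3 and 4]{DZ} or
\cite{DQ}. Fix $T>0$ and let
\[
\cK=L^2([0,T];\cH_0),\qquad
\|\varphi\|_\cK^2=\Gamma_T\int_0^T\|\varphi(s)\|_0^2\,\ud s.
\]
An isonormal process $M$ over $\cK$ is a noise which is white in time. Let
$\cG_t$ be generated by the $M(\varphi)$ with $\varphi$ vanishing after time
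$t$. For predictable $v$ with $\E\|v\|_\cK^2<\infty$, the integral
$N_t=\int_0^tv\,\ud M$ is a continuous square-integrable martingale, with
$\langle N\rangle_t=\Gamma_T\int_0^t\|v(s)\|_0^2\ud s$. It is the isometric
extension of
\begin{equation}
\label{E:elem}
\int_0^TX\varphi\,\ud M=XM(\varphi),
\end{equation}
where $\varphi=1_{(a,b]}g$ with $g\in\cH_0$, and $X$ is bounded and
$\cG_a$-measurable. An adapted $L^2$-continuous random field has a predictable
modification, which we always use. The following inequality goes back to Zakai
\cite{Zakai}.

\begin{lemma}
\label{L:Zakai}
If $v$ is a predictable field and $p\ge2$, then, whenever the right-hand side
is finite,
\[
\Big\|\int_0^Tv\,\ud M\Big\|_p^2\le(p-1)\Gamma_T\int_0^TQ_s(\|v\|_p)\,\ud s.
\]
\end{lemma}

\begin{proof}
The integral is well defined by \eqref{E:Mink}. By stopping and Fatou's lemma,
we may assume that $N$ is bounded. It\^o's formula, H\"older's inequality and
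\eqref{E:Mink} show that $m(s)=\E|N_s|^p$ is absolutely continuous, with
$m'(s)\le\frac p2(p-1)\Gamma_T\,m(s)^{1-2/p}Q_s(\|v\|_p)$. So the derivative of
$(m+\eps)^{2/p}$ is at most $(p-1)\Gamma_TQ_s(\|v\|_p)$. Integrate, and let
$\eps\downarrow0$.
\end{proof}

\section{Existence of Solution}
\label{S:Exist}

In this section we prove Theorem \ref{T:main}. We begin with the coupling.

Fix $T>0$. Since
$2\langle\varphi(s),\varphi(r)\rangle_0\le\|\varphi(s)\|_0^2+\|\varphi(r)\|_0^2$
and $\int_0^T\gamma(s-r)\ud r\le\Gamma_T$ for $s\in[0,T]$, we have
\begin{equation}
\label{E:dom}
\|\varphi\|_\cH\le\|\varphi\|_\cK
\end{equation}
for every function $\varphi$ on $[0,T]\times\R^d$ with
$\int_0^TQ_s(\varphi)\ud s<\infty$. (The same estimate for $|\varphi|$ shows
that $\varphi\in\cH$.) The identity map therefore extends to a contraction
$\cK\to\cH$, which we omit from the notation.

By \eqref{E:dom}, the form
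$\langle\varphi,\psi\rangle_\cK-\langle\varphi,\psi\rangle_\cH$ is non-negative
definite on $\cK$. Let $W'$ be a centered Gaussian process with this
covariance, on a second probability space $\Omega'$. On $\Omega\times\Omega'$,
with the product measure,
\[
M(\varphi)=W(\varphi)+W'(\varphi),\qquad\varphi\in\cK,
\]
is an isonormal process over $\cK$. Let $\E'$ denote integration over $\Omega'$
only, that is, conditional expectation given $W$. It is a contraction in each
$L^p$. It maps $\cG_t$-measurable variables to $\cF_t$-measurable ones, because
$\cG_t$ is contained, up to null sets, in the product of $\cF_t$ and the
$\sigma$-field of $\Omega'$.

\begin{lemma}
\label{L:average}
If $v$ is predictable and $\E\|v\|_\cK^2<\infty$, then
$\E'v\in\mathrm{Dom}\,\delta$ and
\[
\delta(\E'v)=\E'\int_0^Tv\,\ud M.
\]
\end{lemma}

\begin{proof}
Let $F$ be as in \eqref{E:dual}. Since $F$ and $DF$ depend only on $W$, we have
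to show that
\[
\E\Big[F\int_0^Tv\,\ud M\Big]=\E\langle DF,v\rangle_\cH.
\]
Both sides are continuous in $v$ for the norm $(\E\|v\|_\cK^2)^{1/2}$, by the
It\^o isometry and \eqref{E:dom}. So we may take $v=X\varphi$ as in
\eqref{E:elem}, with $X=\Psi(M(\psi_1),\dots,M(\psi_l))$, where
$\Psi\in C_b^\infty$ and the $\psi_j$ vanish after time $a$. Now
\[
\E[M(\varphi)M(\psi_j)]=0,\qquad
\E[M(\varphi)W(\varphi_i)]=\langle\varphi,\varphi_i\rangle_\cH.
\]
For a centered Gaussian vector $(Z,Y_1,\dots,Y_n)$, integration by parts reads
$\E[Zg(Y)]=\sum_i\E[ZY_i]\,\E[\partial_ig(Y)]$. With $Z=M(\varphi)$ and
$g(Y)=FX$, this gives
\[
\E[FXM(\varphi)]=\sum_i\langle\varphi,\varphi_i\rangle_\cH\,\E[X\partial_i\Phi]
=\E\langle DF,X\varphi\rangle_\cH.\qedhere
\]
\end{proof}

It remains to solve the equation driven by $M$. The initial measure enters
through the next lemma.

\begin{lemma}
\label{L:heat}
For all $0<s<t$ and $x\in\R^d$,
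\[
Q_s(G_zJ_+)\le k\big(s\wedge(t-s)\big)\,J_+(z)^2.
\]
\end{lemma}

\begin{proof}
Let $\sigma=s(t-s)/t$ and $m_w=(sx+(t-s)w)/t$. Completing the square in $y$
gives $G(t-s,x-y)G(s,y-w)=G(t,x-w)G(\sigma,y-m_w)$, and so
\[
(G_zJ_+)(s,y)=\int_{\R^d}G(\sigma,y-m_w)\,G(t,x-w)|u_0|(\ud w).
\]
This is a mixture of translates of $G(\sigma,\cdot)$, with total weight
$J_+(z)$. Each translate has squared $\cH_0$-norm $k(2\sigma)$. By Tonelli's
theorem and the Cauchy--Schwarz inequality,
$Q_s(G_zJ_+)\le k(2\sigma)J_+(z)^2$. Finally, $2\sigma\ge s\wedge(t-s)$.
\end{proof}

If $\rho\ge0$ is non-decreasing on $(0,t)$, the substitution $s\mapsto t-s$ on
$(0,t/2)$ shows that
\begin{equation}
\label{E:fold}
\int_0^tk\big(s\wedge(t-s)\big)\rho(s)\ud s\le2\int_0^tk(t-s)\rho(s)\ud s.
\end{equation}
This applies to $\rho=h_n$, because $h_n(t)$ is the integral of
$k(r_1)\cdots k(r_n)$ over the set $\{r_i>0,\ \sum r_i\le t\}$. On that set
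$1\le e^{\beta(t-\sum r_i)}$, so \eqref{E:k} also gives
$h_n(t)\le e^{\beta t}[2\Upsilon(2\beta)]^n$. Hence
\begin{equation}
\label{E:H}
\widetilde H(t;\theta)\le\frac{e^{\beta t/2}}{1-\sqrt{2\theta\Upsilon(2\beta)}}
\qquad\text{if }\beta>0\text{ and }2\theta\Upsilon(2\beta)<1.
\end{equation}
Since $\Upsilon(\beta)\to0$ as $\beta\to\infty$, $\widetilde H$ is always
finite.

\begin{lemma}
\label{L:cont}
The functions $J_0$ and $J_+$ are continuous on $(0,\infty)\times\R^d$, and for
each $z$ in this set,
\[
R(z,z'):=\int_0^\infty Q_s\big((G_z-G_{z'})J_+\big)\ud s\longrightarrow0
\quad\text{as }z'\to z.
\]
\end{lemma}

\begin{proof}
If $|r'-r|\le r/2$ and $|x'-x|\le1$, then $G(r',x'-y)\le C_rG(3r,x-y)$ for all
$y$, because $|x'-y|^2\ge\frac12|x-y|^2-1$. The first claim follows by
dominated convergence. The same bound with $r=t-s$ shows that the integrand of
$R$ tends to $0$ for each $s<t$; here dominated convergence applies because of
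Lemma \ref{L:heat} at the point $(s+3r,x)$. For $s>t$, the integrand is
eventually zero. Finally, by Lemma \ref{L:heat}, for $z'$ near $z$ it is at
most
\[
C\sum_{\tau\in\{t,t'\}}\big[k(s)+k(\tau-s)\big]1_{\{s<\tau\}}.
\]
As $k\in L^1(0,t+1)$, these functions are uniformly integrable on $(0,t+1)$.
Vitali's theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
(a) {\em Step 1. (the It\^o solution)} Fix $T>0$ and let
$\theta=2\lambda^2(p-1)\Gamma_T$. For $0<t\le T$, define
\[
U_0=J_0,\qquad U_{n+1}(z)=\lambda\int_0^TG_zU_n\,\ud M.
\]
We claim that $U_n$ is well defined, adapted and $L^p$-continuous, and that
\begin{equation}
\label{E:Un}
\|U_n(z)\|_p^2\le\theta^nh_n(t)J_+(z)^2.
\end{equation}
This is true for $n=0$. If it is true for $n$, then Lemma \ref{L:Zakai}, Lemma
\ref{L:heat} and \eqref{E:fold} give
\[
\|U_{n+1}(z)\|_p^2\le\frac{\theta^{n+1}}2\int_0^th_n(s)Q_s(G_zJ_+)\ud s
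\le\theta^{n+1}h_{n+1}(t)J_+(z)^2.
\]
Similarly,
$\|U_{n+1}(z)-U_{n+1}(z')\|_p^2\le\theta^{n+1}h_n(T)R(z,z')$, which tends to
$0$ as $z'\to z$ by Lemma \ref{L:cont}. The claim follows.

By \eqref{E:Un} and \eqref{E:H}, the series $U=\sum_nU_n$ converges in $L^p$,
with remainders bounded by $\eps_nJ_+$ for some constants $\eps_n\to0$. So $U$
is adapted and $L^p$-continuous. Since $\int_0^tQ_s(G_zJ_+)\ud s<\infty$, Lemma
\ref{L:Zakai} allows us to sum under the stochastic integral. Thus
\begin{equation}
\label{E:U}
U(z)=J_0(z)+\lambda\int_0^TG_zU\,\ud M,\qquad
\|U(z)\|_p\le J_+(z)\widetilde H(t;\theta).
\end{equation}

{\em Step 2. (averaging)} Let $u^T=\E'U$. This field is measurable and adapted
to $(\cF_t)$. Like $U$, it is $L^p$-continuous and satisfies the bound in
\eqref{E:U}. By \eqref{E:Mink} and \eqref{E:U},
$\E\int_0^TQ_s(G_zU)\ud s<\infty$, so Fubini's theorem gives
$\E'(G_zU)=G_zu^T$. Applying $\E'$ to the equation in \eqref{E:U} and using
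Lemma \ref{L:average}, we see that $u^T$ is a solution of \eqref{E:heat} on
$(0,T]$.

{\em Step 3. (uniqueness)} Let $w$ be the difference of two solutions on
$(0,T]$, and let $\varphi\in\cH$. Then $w(z)=\lambda\delta(G_zw)$. By
\eqref{E:dual}, $\E[w(z)]=0$ and, for $n\ge1$,
\[
\E[W(\varphi)^nw(z)]
=\lambda n\,\big\langle\varphi,\;G_z\,\E[W(\varphi)^{n-1}w]\big\rangle_\cH.
\]
By induction, $\E[W(\varphi)^nw(z)]=0$ for all $n$ and $z$. Hence $w(z)=0$ a.s.

It follows that $u(t,x):=u^{\lceil t\rceil}(t,x)$ is a modification of $u^T$ on
$(0,T]$, for every $T>0$. So $u$ is the unique solution, it is
$L^p$-continuous, and \eqref{E:rep} holds. The choice $T=t$ gives
\eqref{E:moment}. Boundedness on $K_a$ follows from continuity.

\medskip
(b) For $\eps>0$ we have $|x-y|^2/(2t)\ge\eps|y|-\eps|x|-\eps^2t/2$, and so
\[
J_+(t,x)\le(2\pi t)^{-d/2}e^{\eps|x|+\eps^2t/2}
\int_{\R^d}e^{-\eps|y|}|u_0|(\ud y).
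\]
By \eqref{E:expo}, $\limsup_{t\to\infty}t^{-1}\log J_+(t,x)\le0$. If
$4\lambda^2(p-1)\Gamma_\infty\Upsilon(2\beta)<1$, then \eqref{E:moment} and
\eqref{E:H} give $\|u(t,x)\|_p\le Ce^{\beta t/2}J_+(t,x)$, with $C$ independent
of $t$. Hence $L_p\le\beta/2$.

\medskip
(c) If $|\lambda|<\lambda_c$, every $\beta>0$ is admissible in (b), so
$L_p\le0$. Since $\|u(z)\|_p\ge|\E u(z)|=|J_0(z)|$, condition \eqref{E:nondeg}
implies that $L_p=0$.

For the two remaining assertions, note that
$G(t,\cdot)\ge t^{-d/2}G(1,\cdot)$ when $t\ge1$. If $u_0$ is non-negative and
not zero, then $J_0(t,x)\ge t^{-d/2}J_0(1,x)>0$, and with the bound on $J_+$ in
(b) this gives \eqref{E:nondeg}. Likewise $k(t)\ge t^{-d/2}k(1)>0$, so
$2\Upsilon(0)=\int_0^\infty k(t)\ud t$ can be finite only if $d\ge3$.
\end{proof}

\section{The Riesz kernel case}
\label{S:Riesz}

\begin{proof}[Proof of Theorem \ref{T:Riesz}]
We may assume that $\lambda\ne0$. By scaling,
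$\Upsilon(\beta)=\Upsilon(1)\beta^{\alpha/2-1}$, and $\Upsilon(1)<\infty$
because $0<\alpha<2$. The equation
$4\lambda^2(p-1)\Gamma_t\Upsilon(2\beta)=1/4$ is therefore solved by
\[
\beta=C\big[\lambda^2(p-1)\Gamma_t\big]^{2/(2-\alpha)},\qquad C=C(\alpha,d).
\]
For this $\beta$, \eqref{E:moment} and \eqref{E:H} give
$\|u(t,x)\|_p\le2J_+(t,x)e^{\beta t/2}$. Now take the $p$-th power.
\end{proof}

\section{H\"older continuity}
\label{S:Holder}

Here we need a rate in Lemma \ref{L:cont}. It comes from the following variant
of \cite[Lemma 4.1]{CH}.

\begin{lemma}
\label{L:incr}
If $h\ge0$, $r>0$ and $\eps:=h+|x-x'|^2\le r$, then
\[
|G(r+h,x')-G(r,x)|\le C_d\sqrt{\eps/r}\;G(3r,x).
\]
\end{lemma}

\begin{proof}
By scaling, we may take $r=1$. At a point $(s,y)$ with $1\le s\le2$ and
$|y-x|\le1$, the first derivatives of $G$ are bounded by
$C(1+|y|^2)e^{-|y|^2/4}\le Ce^{-|x|^2/6}$. Apply the mean value theorem, noting
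that $h+|x-x'|\le2\sqrt\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Holder}]
Let $z\ne z'$ be points of $K_a$ with $t\le t'$, and put
$\eps=t'-t+|x-x'|^2$. As $\|u\|_p$ is bounded on $K_a$, we may assume that
$\eps\le1/a\le t$. By \eqref{E:rep}, \eqref{E:U} and Lemma \ref{L:Zakai}, with
$T=a$,
\[
\|u(z)-u(z')\|_p\le|J_0(z)-J_0(z')|+CR(z,z')^{1/2}.
\]
Recall that $J_+$ is bounded on $K_{3a}$. By Lemma \ref{L:incr}, the first term
is at most $C\sqrt{\eps/t}\,J_+(3t,x)\le C\sqrt\eps$.

Let $q(s)$ be the integrand of $R(z,z')$. For $s\le t-\eps$, Lemma
\ref{L:incr} with $r=t-s$, followed by Lemma \ref{L:heat} at the point
$(s+3r,x)\in K_{3a}$, gives
\[
q(s)\le C\,\frac{\eps}{t-s}\,k\big(s\wedge(t-s)\big).
\]
For $s>t-\eps$, we apply Lemma \ref{L:heat} to $G_z$ and $G_{z'}$ separately,
and note that $t'-s<2\eps$. In both cases,
\[
q(s)\le C\sum_{\tau\in\{t,t'\}}\Big(\frac{\eps}{\tau-s}\Big)^{1-\beta}
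k\big(s\wedge(\tau-s)\big)1_{\{s<\tau\}}.
\]
By \eqref{E:fold} with $\rho(s)=(\tau-s)^{\beta-1}$, and then by \eqref{E:k},
\[
R(z,z')\le C\eps^{1-\beta}\int_0^\infty r^{\beta-1}e^{-r/2}k(r)\ud r
=C\eps^{1-\beta}\int_{\R^d}\frac{\mu(\ud\xi)}{(1+|\xi|^2)^\beta}.
\]
Hence $\|u(z)-u(z')\|_p\le C\eps^{(1-\beta)/2}$, which is the stated estimate.
Since $p$ is arbitrary, Kolmogorov's criterion provides the modification.
\end{proof}

\end{document}
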